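\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[Carleson Measures and Positive Helson Forms]
{Carleson Measures on the Infinite Polydisc and Positive Helson Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a Carleson embedding theorem on the infinite polydisc. Let $\mu_r$
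be obtained from a measure $\mu$ by keeping each coordinate with probability
$r$ and replacing it by zero otherwise. If $\mu$ satisfies a tent condition
of Carleson--Chang type, then $\mu_r$ is a Carleson measure for
$H^p(\T^\infty)$ for all $p>0$ and all $r<1$. For $r=1$ this is false.
Passing from $\mu$ to $\mu_r$ multiplies the coefficients of the associated
Helson form by $r^{\omega(n)}$. Up to such factors, we characterize
boundedness, and closability under Carleman's condition, for positive Helson
forms whose moment measure depends on infinitely many variables. Closability
is governed by absolute continuity of the Poisson balayage, and both
constants in this criterion are optimal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider a finite positive measure $M$ on the real line whose moments $m_j$
all exist, together with its Hankel form
\[
 \sum_{j,k\ge0}m_{j+k}a_k\overline{b_j}
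\]
on finitely supported sequences. By a theorem of Widom \cite{W66}, the form is
bounded exactly when $m_j=O(j^{-1})$, that is, when $M$ is a Carleson measure
carried by $(-1,1)$. Yafaev \cite{Y16,Y19} proved that, under Carleman's
condition, it is closable exactly when $M$ is carried by $(-1,1)$. The
unbounded theory was developed further by Berg and Szwarc \cite{BS20,BS22}.

We seek the counterparts of these two theorems for the multiplicative Hankel
forms of Helson \cite{H06,H10}. Let $(p_j)$ be the primes. For a sequence
$z=(z_j)$ and $n=\prod p_j^{\kappa_j}$, write $z(n)=\prod z_j^{\kappa_j}$.
A finite positive measure $\mu$ on $\R^\infty$ for which all monomials are
integrable defines the positive Helson form
\begin{equation}\label{eq:form}
 h_\mu[a,b]=\sum_{m,n\ge1}\alpha(mn)a_n\overline{b_m},\qquad
 \alpha(n)=\int t(n)\,d\mu(t),
\end{equation}
on the finitely supported sequences $c_{00}\subset\ell^2(\N)$. Perfekt and
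Pushnitski \cite[Sections~3 and~4]{PP18} showed that every positive Helson
form with polynomially bounded coefficients arises in this way, and that
$h_\mu$ is bounded precisely when $\mu$ is a Carleson measure for
$H^2(\T^\infty)$. They stressed how little is known about such measures, and
showed that testing on reproducing kernels does not describe them.

In finitely many variables one has the embedding theorems of Carleson
\cite{C62} and Chang \cite{Ch79}. In infinitely many variables, progress has
centred on measures carried by the one-parameter family $(p_j^{-s})_{j\ge1}$.
We mention the work of Olsen and Saksman \cite{OS12}, Perfekt's
Fej\'er--Riesz inequality \cite{P26}, and the solution of the local embedding
problem in \cite{CFG26}. For real $s$, Ma, Lu and Zu
\cite[Theorem~1.1]{MLZ26} proved under a Carleman condition that $h_\mu$ is
closable if and only if $\mu$ is carried by $s>1/2$. Here we treat general
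measures.

Let $\sigma$ denote normalized Haar measure on any torus. For $z\in\D^\infty$,
let $P_z=\bigotimes_jP_{z_j}$ be the product of the Poisson measures, and put
$PF(z)=\int F\,dP_z$. The \emph{tent} over a Borel set $A\subset\T^\infty$ is
\[
 T(A)=\{z\in\D^\infty:P_z(A)\ge1/2\}.
\]
For a finite positive measure $\mu$ on $\D^\infty$, let $[\mu]$ be the least
constant such that
\begin{equation}\label{eq:tent}
 \mu(T(A))\le[\mu]\,\sigma(A)\qquad\text{for all Borel sets }A,
\end{equation}
with $[\mu]=\infty$ if there is none. In finitely many variables,
\eqref{eq:tent} is an equivalent form of Chang's condition.

Let $\xi_1,\xi_2,\ldots$ be independent, each equal to $1$ with probability
$r$ and to $0$ otherwise, and write $\xi z=(\xi_jz_j)$. The \emph{thinning}
$\mu_r$ is defined by
\[
 \int\varphi\,d\mu_r=\int\E\,\varphi(\xi z)\,d\mu(z).
\]
Its moments are $\alpha_r(n)=r^{\omega(n)}\alpha(n)$, where $\omega(n)$ counts
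the distinct prime factors of $n$. For $r=2^{-\varepsilon}$ the factor
$r^{\omega(n)}$ is at least $\tau(n)^{-\varepsilon}$, where $\tau$ is the
divisor function.

The first main result is the embedding theorem.

\begin{theorem}\label{thm:carleson}
There are an absolute constant $C_0$ and numbers $r_q\in(0,1)$, $1<q<\infty$,
with $r_q\ge1-C_0/q$, for which the following holds. Let $\mu$ be a positive
measure on $\D^\infty$ with $[\mu]<\infty$.
\begin{enumerate}
\item If $0<r\le r_q$, then every Borel function $F\ge0$ on $\T^\infty$
satisfies
\begin{equation}\label{eq:harmonic}
 \norm{PF}_{L^q(\mu_r)}\le2[\mu]^{1/q}\norm F_{L^q(\sigma)}.
\end{equation}
\item If $0<r<1$ and $0<p<\infty$, then every polynomial $f=\sum a_nz(n)$
satisfies
\begin{equation}\label{eq:holomorphic}
 \int_{\D^\infty}|f|^p\,d\mu_r
 \le2^{C_0/(1-r)}\,[\mu]\int_{\T^\infty}|f|^p\,d\sigma.
\end{equation}
\end{enumerate}
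\end{theorem}

Conversely, if $P:L^q(\sigma)\to L^q(\mu)$ has norm $C$, then testing on
indicators gives $[\mu]\le(2C)^q$. Since $(\mu_r)_s=\mu_{rs}$, we obtain a
characterization: \emph{$[\mu_r]<\infty$ for all $r<1$ if and only if, for
each $r<1$, $P$ maps $L^q(\sigma)$ boundedly into $L^q(\mu_r)$ for some
finite $q$.}

Thinning cannot be dispensed with. In Example~\ref{ex:thinning},
$[\mu]<\infty$ but $\mu$ is not a Carleson measure for any $H^p(\T^\infty)$.
The order $1/q$ of $1-r_q$ is also optimal; see Remark~\ref{rem:order}. For a
measure on $\D^d$ we have $\mu_r\ge r^d\mu$, so the theorem contains the
finite-dimensional one. The choice $r=e^{-1/\sqrt d}$ then bounds the $H^p$
embedding constant of $\mu$ by $e^{C\sqrt d}[\mu]$, whereas iterating the
classical maximal inequality gives a bound exponential in $d$.

The proof rests on a substitute for the nontangential maximal function which
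has norm one in every dimension. For positive continuous $F$ on $\T^d$ we
construct $g>0$ such that
\begin{equation}\label{eq:majorant}
 \norm g_q\le\norm F_q,\qquad
 \bigl(\E\,PF(\xi z)^q\bigr)^{1/q}\,P(1/g)(z)\le1\quad(z\in\D^d).
\end{equation}
Iterating a contractive one-variable estimate by Minkowski's inequality is a
standard device, used in this subject by Bayart \cite{B02} and Helson
\cite{H06}. The negative exponent is suggested by reverse hypercontractivity
\cite{Bo82,MOS13} and its use by Liu, van Handel and Verd\'u \cite{LHV18}.
Those inequalities concern linear semigroups. Our map $F\mapsto g$ is
nonlinear, and contains a maximal function to handle points near the boundary.

The second main result extends Widom's theorem. Let $\norm{h_\mu}\le\infty$
denote the norm of the form, and put
\[
 W(\alpha)=\sup_{m\ge1}\Bigl(\tau(m)\sum_{n\ge1}\alpha(mn)^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{thm:bounded}
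Let $\mu$ be a finite positive measure on $(-1,1)^\infty$, and let $0<r<1$.
Then
\begin{alignat}{2}
 \tfrac14[\mu_{1/2}]&\le\norm{h_\mu},\qquad&
 \norm{h_{\mu_r}}&\le2^{C_0/(1-r)}[\mu],\label{eq:widom-tent}\\
 W(\alpha_{1/\sqrt2})&\le\norm{h_\mu},\qquad&
 \norm{h_{\mu_{1/8}}}&\le W(\alpha).\label{eq:widom-moment}
\end{alignat}
If $[\mu]<\infty$, then $h_{\mu_r}$ has a bounded symbol: there is
$\psi\in L^\infty(\T^\infty)$ with $\alpha_r(n)=\int\zeta(n)\psi(\zeta)\,d\sigma$
for all $n$.
\end{theorem}

For a single prime, thinning does not affect boundedness, and
$W(\alpha)<\infty$ is Widom's condition $m_j=O(j^{-1})$. Recall that a bounded
Helson form need not have a bounded symbol \cite{OCS12}.

The third main result concerns closability. The \emph{balayage} of $\mu$ is
the measure $B\mu=\int P_z\,d\mu(z)$ on $\T^\infty$. For $\mu$ on
$(-1,1)^\infty$, its Fourier coefficient at the character corresponding to a
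reduced fraction $m/n$ is $\alpha(mn)$.

\begin{theorem}\label{thm:closable}
Let $\mu$ be as in \eqref{eq:form}, and suppose that
$\sum_{k\ge1}\alpha(p^{2k})^{-1/(2k)}=\infty$ for every prime $p$.
\begin{enumerate}
\item\label{item:necessary} If $h_\mu$ is closable, then $\mu$ is carried by
$(-1,1)^\infty$ and $B\mu_{1/\sqrt2}\ll\sigma$.
\item\label{item:sufficient} If $\mu$ is carried by $(-1,1)^\infty$ and
$B\mu\ll\sigma$, then $h_{\mu_r}$ is closable for every $r<1$. It is even a
countable sum of positive Helson forms with bounded symbols.
\end{enumerate}
The number $1/\sqrt2$ in \textup{(\ref{item:necessary})} cannot be increased,
and $B\mu$ in \textup{(\ref{item:sufficient})} cannot be replaced by
$B\mu_\rho$ for any $\rho<1$.
\end{theorem}

Some gap between the two parts is unavoidable. Example~\ref{ex:hereditary}
shows that closability does not pass from a measure to a smaller one, even on
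$[0,3/4]^\infty$. Hence, in contrast with \cite{Y19,MLZ26}, it is not
equivalent to the vanishing of $\mu$ on any family of sets.

Two endpoint questions are left open. We do not know whether $r=1$ is
admissible in the sufficient conditions for measures on the real cube, and we
do not determine the best thinning constants in Theorem~\ref{thm:bounded}. In
particular, our results do not contain the endpoint inequalities of
\cite{P26,CFG26}.

Section~\ref{sec:carleson} is devoted to \eqref{eq:majorant} and
Theorem~\ref{thm:carleson}. Theorems~\ref{thm:bounded} and~\ref{thm:closable}
are proved in Section~\ref{sec:helson}, which ends with the examples on
closability.

\section{Carleson measures on the infinite polydisc}\label{sec:carleson}

\subsection{Preliminaries}
For $X\ge0$ on a probability space and real $s\ne0$, put
$\norm X_s=(\E X^s)^{1/s}$. This quantity is nondecreasing in $s$. We use
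Minkowski's inequality in the form
\begin{equation}\label{eq:minkowski}
 \bigl\lVert\,\norm X_{L^a(dx)}\bigr\rVert_{L^b(dy)}
 \le\bigl\lVert\,\norm X_{L^b(dy)}\bigr\rVert_{L^a(dx)},
 \qquad 0\ne a\le b,\quad b>0.
\end{equation}
It is Jensen's inequality for the concave functional $Y\mapsto\norm Y_{a/b}$,
applied to $Y=X^b$.

For $z\in\D$, $\zeta\in\T$, $0<b\le1$ and $\psi\in C(\T)$, set
\[
 k_z(\zeta)=\frac{|\zeta-z|}{1-|z|}\ge1,\qquad
 \psi_b^*(\zeta)=\sup_{z\in\D}|P\psi(z)|\,k_z(\zeta)^{-b}.
\]
The Poisson kernel at $z$ has a majorant which is symmetrically decreasing
about $\zeta$ and has integral $O(k_z(\zeta))$. By Jensen's inequality,
$(\psi_b^*)^{1/b}$ is therefore at most a constant times the Hardy--Littlewood
maximal function of $|\psi|^{1/b}$. Hence
\begin{equation}\label{eq:maximal}
 \norm{\psi_b^*}_p\le C_{p,b}\norm\psi_p,\qquad bp>1.
\end{equation}
Direct integration gives
\begin{equation}\label{eq:tail}
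 \sup_{z\in\D}\int k_z^{\,b}\,dP_z<\infty,\qquad b<1.
\end{equation}
The function $\psi_b^*$ is continuous. Indeed, it is lower semicontinuous and
at least $|\psi|$. If $\zeta_n\to\zeta$ and $z_n\to z\in\overline\D$, then
$\limsup|P\psi(z_n)|k_{z_n}(\zeta_n)^{-b}\le\psi^*_b(\zeta)$ in each of the
cases $z\in\D$, $z=\zeta$ and $z\in\T\setminus\{\zeta\}$, which gives upper
semicontinuity. The map $\psi\mapsto\psi_b^*$ is Lipschitz in the supremum
norm.

For a finite measure $\nu$, it suffices to check an inequality
$\norm{PF}_{L^q(\nu)}\le C\norm F_q$ on strictly positive trigonometric
polynomials. It then passes to continuous $F\ge0$ by uniform approximation,
to lower semicontinuous $F\ge0$ by monotone convergence, and to Borel $F\ge0$
by the Vitali--Carath\'eodory theorem.

The tent condition will be verified by means of the following observation.

\begin{lemma}\label{lem:tent}
Suppose that $P_z(E)\ge3/4$ for $\nu$-almost every $z$, and that
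$B\nu\le C\sigma$ on $E$. Then $\nu(T(A))\le4C\sigma(A\cap E)$ for every Borel
set $A$.
\end{lemma}
\begin{proof}
For almost every $z\in T(A)$ we have $P_z(A\cap E)\ge1/4$. Integrate with
respect to $\nu$.
\end{proof}

\subsection{A contractive maximal inequality}
We first show that adding a small positive term compensates for replacing a
small positive exponent by its negative.

\begin{lemma}\label{lem:floor}
Let $\Phi\ge0$ and $U$ be bounded random variables with $0<\inf U\le U\le1$,
$\norm\Phi_{1/2}\le1$ and $\norm U_{-1/4}\ge\gamma>0$. If $0<\delta\le1$ and
$0<s\le\gamma\delta/288$, then
\[
 \norm{\Phi+\delta U}_{-s}\ge\norm\Phi_s+\gamma\delta/2.
\]
\end{lemma}
\begin{proof}
Put $X=\Phi+\delta U$, $\beta=1/6$ and $R=\norm X_s/\norm X_{-\beta}\ge1$.
Since $\gamma\le1$, we have $s\le\beta$, and so
$\norm X_s\le\norm X_\beta\le\norm X_{1/2}\le4$.

H\"older's inequality gives
$\norm\Phi_s\le\norm X_s^{1-s}\,\E(\Phi X^{s-1})$. It also gives
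\[
 \E(UX^{s-1})\ge\norm U_{-1/4}\norm{X^{s-1}}_{1/5}
 \ge\gamma\norm X_{-\beta}^{s-1},
\]
where we used $(1-s)/5\ge\beta$. Since
$\norm X_s=\norm X_s^{1-s}\,\E(X\cdot X^{s-1})$, it follows that
\begin{equation}\label{eq:gain}
 \norm X_s-\norm\Phi_s\ge\delta\norm X_s^{1-s}\,\E(UX^{s-1})
 \ge\gamma\delta R^{1-s}\ge\gamma\delta R^\beta.
\end{equation}

Let $X'$ be an independent copy of $X$ and $L=\log(X/X')$. By symmetry and the
power series of $\cosh$,
\[
 \Bigl(\frac{\norm X_s}{\norm X_{-s}}\Bigr)^s=\E\cosh(sL)
 \le1+\frac{s^2}{\beta^2}\,\E\cosh(\beta L)
 =1+36s^2\Bigl(\frac{\norm X_\beta}{\norm X_{-\beta}}\Bigr)^\beta.
\]
Taking logarithms, we obtain
\[
 \norm X_s-\norm X_{-s}\le\norm X_s\log\frac{\norm X_s}{\norm X_{-s}}
 \le36s\norm X_s^{1-\beta}\norm X_\beta^\beta R^\beta
 \le\tfrac12\gamma\delta R^\beta.
\]
Subtract this from \eqref{eq:gain}.
\end{proof}

Let $C_+(\T^d)$ be the set of strictly positive continuous functions. For
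fixed $q>1$ and $0<r<1$, write
\[
 S_z(F)=\bigl(\E\,PF(\xi z)^q\bigr)^{1/q}.
\]
In one variable, $S_z(F)^q=rPF(z)^q+(1-r)PF(0)^q$. The next lemma reduces
\eqref{eq:majorant} for $d=1$ to the points at which $PF$ is large.

\begin{lemma}\label{lem:principle}
Let $F,g\in C_+(\T)$ and $u=PF$. Assume that $u(0)\le1$ and
$g^q\ge rF^q+1-r$. If
\begin{equation}\label{eq:goal}
 \norm g_{L^{-1}(P_z)}^q\ge ru(z)^q+1-r
\end{equation}
at every $z\in\D$ for which
\begin{equation}\label{eq:large}
 2ru(z)^q\ge(q-1)(1-r),
\end{equation}
then $S_z(F)\le\norm g_{L^{-1}(P_z)}$ for all $z\in\D$.
\end{lemma}
\begin{proof}
The function $\Psi(x)=(rx^q+1-r)^{-1/q}$ satisfies
\[
 \Psi''(x)=rx^{q-2}(rx^q+1-r)^{-2-1/q}\bigl(2rx^q-(q-1)(1-r)\bigr).
\]
Thus $v=P(1/g)-\Psi(u)$ is subharmonic on the open set $\Omega\subset\D$ where
\eqref{eq:large} fails. It is continuous on $\overline\D$, and by hypothesis it
is nonpositive on $\T$ and on $\D\setminus\Omega$. The maximum principle gives
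$v\le0$ on $\Omega$. So \eqref{eq:goal} holds throughout $\D$, and the
conclusion follows from $u(0)\le1$.
\end{proof}

\begin{lemma}\label{lem:one}
There are an absolute constant $C_0\ge2$ and numbers $r_q\in(0,1)$ with
$r_q\ge1-C_0/q$ having the following property. For $0<r\le r_q$ there is a map
$\M:C_+(\T)\to C_+(\T)$, continuous in the supremum norm, such that
\[
 \norm{\M F}_q\le\norm F_q,\qquad
 S_z(F)\le\norm{\M F}_{L^{-1}(P_z)}\quad(z\in\D).
\]
\end{lemma}
\begin{proof}
We give one construction for $q(1-r)\ge C_0$, and another for arbitrary $q>1$
and all sufficiently small $r$. In each we define $g=\M F$ for normalized $F$
and extend by homogeneity. Continuity follows from the properties of
$\psi\mapsto\psi_b^*$ noted above.

Let $A\ge1$ be an admissible constant in \eqref{eq:maximal} for $p=2$, $b=1$.
By \eqref{eq:tail},
\[
 \gamma=\inf_{z\in\D}\norm{k_z^{-2}}_{L^{-1/4}(P_z)}\in(0,1].
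\]
Put $C_0=1152A^2/\gamma$.

Suppose first that $q(1-r)\ge C_0$. Let $\varphi=F^{q/2}$, and normalize so
that $\int\varphi\,d\sigma=1$. Then $u(0)\le1$, because $q\ge2$. Define
\[
 g^q=rF^q+1-r+(1-r)A^{-2}\bigl((\varphi-1)_1^*\bigr)^2.
\]
Since $\norm{\varphi-1}_2^2=\norm F_q^q-1$, we have $\norm g_q\le\norm F_q$.
Let $z$ satisfy \eqref{eq:large}, and put $a=P\varphi(z)$. By Jensen's
inequality,
\[
 a^2\ge u(z)^q\ge C_0/4\ge4.
\]
Hence $(\varphi-1)_1^*\ge(a-1)/k_z\ge a/(2k_z)$, and
\[
 g^q\ge a^2(\Phi+\delta U),\qquad
 \Phi=\frac{r\varphi^2}{a^2},\quad U=k_z^{-2},\quad\delta=\frac{1-r}{4A^2}.
\]
On the probability space $(\T,P_z)$ we have $\norm\Phi_{1/2}=r$ and
$\norm\Phi_{1/q}=ru(z)^q/a^2$. Moreover $1/q\le\gamma\delta/288$.
Lemma~\ref{lem:floor} with $s=1/q$ yields
\[
 \norm g_{-1}^q=\norm{g^q}_{-1/q}\ge ru(z)^q+\tfrac12a^2\gamma\delta
 \ge ru(z)^q+36(1-r).
\]
So \eqref{eq:goal} holds, and Lemma~\ref{lem:principle} applies.

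Now let $q>1$ be arbitrary and $r\le1/2$. Normalize so that $u(0)=1$, put
$\psi=(F-2)_+$, and fix $b\in(1/q,1)$. For $x\ge0$ we have
$x^q-1-q(x-1)\ge c_q(x-2)_+^q$ with $c_q>0$. Together with \eqref{eq:maximal},
this provides $c>0$, depending only on $q$, such that
$c\norm{\psi_b^*}_q^q\le\frac12(\norm F_q^q-1)$. Therefore the function defined
by
\[
 g^q=rF^q+1-r+c(\psi_b^*)^q
\]
satisfies $\norm g_q\le\norm F_q$. If $r$ is small in terms of $q$, then
\eqref{eq:large} forces $u(z)\ge4$, and so $P\psi(z)\ge u(z)/2$. Thus
$g\ge\frac12c^{1/q}u(z)k_z^{-b}$, and \eqref{eq:tail} gives
$\norm g_{L^{-1}(P_z)}^q\ge c'u(z)^q$ with $c'=c'(q)>0$. On the other hand,
\eqref{eq:large} implies
\[
 ru(z)^q+1-r\le r\,\frac{q+1}{q-1}\,u(z)^q.
\]
Hence \eqref{eq:goal} holds for all sufficiently small $r$, and
Lemma~\ref{lem:principle} applies again.
\end{proof}

\begin{proposition}\label{prop:majorant}
Let $0<r\le r_q$ and $d\ge1$. For every $F\in C_+(\T^d)$ there is
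$g\in C_+(\T^d)$ satisfying \eqref{eq:majorant}.
\end{proposition}
\begin{proof}
Let $\M_j$ denote $\M$ acting in the $j$th variable. It preserves $C_+(\T^d)$,
because $\M$ is continuous. Put $G=\M_2\cdots\M_dF$ and $g=\M_1G$. Fubini's
theorem gives $\norm g_q\le\norm F_q$.

We prove $S_z(F)\le\norm g_{L^{-1}(P_z)}$ by induction on $d$, the case $d=1$
being Lemma~\ref{lem:one}. Write $z=(z_1,z')$. Let $S_{z_1}$ act in the first
variable and $S_{z'}$ in the others. Then
\[
 \begin{aligned}
 S_z(F)&\le S_{z_1}\bigl(S_{z'}(F)\bigr)
 \le S_{z_1}\bigl(\norm G_{L^{-1}(P_{z'})}\bigr)\\
 &\le\bigl\lVert S_{z_1}(G)\bigr\rVert_{L^{-1}(P_{z'})}
 \le\norm g_{L^{-1}(P_z)}.
 \end{aligned}
\]
The first inequality is \eqref{eq:minkowski} with $(a,b)=(1,q)$, and the second
is the induction hypothesis. For the third, note that $S_{z_1}$ is an
$L^1(P_{\xi_1z_1})$-norm followed by an $L^q$-norm in $\xi_1$, and apply
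\eqref{eq:minkowski} with $(a,b)=(-1,1)$ and then with $(a,b)=(-1,q)$. The
fourth is Lemma~\ref{lem:one}.
\end{proof}

\subsection{The embedding theorem}
\begin{proof}[Proof of Theorem~\ref{thm:carleson}]
We may assume that $F\in C_+(\T^d)$. Take $g$ from
Proposition~\ref{prop:majorant}. Markov's inequality for $1/g$ gives
$P_z\{g\ge S_z(F)/2\}\ge1/2$. Consequently,
\[
 \{z:S_z(F)>\lambda\}\subset T(\{g>\lambda/2\}),\qquad\lambda>0.
\]
By \eqref{eq:tent},
\[
 \int(PF)^q\,d\mu_r=\int S_z(F)^q\,d\mu(z)
 \le[\mu]\int_0^\infty q\lambda^{q-1}\sigma\{g>\lambda/2\}\,d\lambda
 =2^q[\mu]\norm g_q^q,
\]
which proves \eqref{eq:harmonic}.

For \eqref{eq:holomorphic}, take $q=C_0/(1-r)$, so that $r\le r_q$. The
function $|f|^{p/q}$ is subharmonic in each variable, and is therefore
majorized by the Poisson integral of its boundary values. Apply
\eqref{eq:harmonic} to these boundary values.
\end{proof}

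\begin{remark}\label{rem:order}
Inequality \eqref{eq:harmonic}, with any constant in place of $2$, requires
$r^2\le1-1/q$. To see this, take $\mu=\delta_z$ with
$z=(a,\ldots,a)\in(0,1)^d$, and let $\pi_a$ be the density of $P_a$. Since
$\int\pi_a\log\pi_a\,d\sigma=-\log(1-a^2)$, the law of large numbers and
Lemma~\ref{lem:tent} give
\[
 \limsup_{d\to\infty}\,[\delta_z]^{1/d}\le(1-a^2)^{-1}.
\]
By Jensen's inequality and duality, the norm of $P:L^q(\sigma)\to L^q(\mu_r)$
is at least $\norm{r\pi_a+1-r}_{q'}^d$, where $q'=q/(q-1)$. As $a\to0$,
\[
 \norm{r\pi_a+1-r}_{q'}^q=1+q'r^2a^2+o(a^2).
\]
Hence $q'r^2\le1$.
\end{remark}

Without thinning, the embedding theorem fails even for holomorphic functions.

\begin{example}\label{ex:thinning}
Let $I$ and $J$ be disjoint open half-circles. Fix $w\in\D$ with $P_w(J)=7/8$,
and a constant $C$ with $P_w\le C\sigma$. Given $d\ge2$, choose a closed arc
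$I'\subset I$ with $\sigma(I')^{d-1}\ge2^{-d}$, and $\eta>0$ with
$(1-\eta)^d\ge6/7$ and $d^{-\eta d}\ge1/2$. Then choose $\rho<1$ such that
$P_{\rho\zeta}(J)\le\eta$ for $\zeta\in I'$. Let $\lambda$ be the image of
$\sigma|_{I'}$ under $\zeta\mapsto\rho\zeta$, so that $B\lambda\le\sigma$. On
$\D^d\subset\D^\infty$ put
\[
 \mu^{(d)}=\sum_{j=1}^d\nu_j,\qquad
 \nu_j=\lambda^{\otimes(j-1)}\otimes\delta_w\otimes\lambda^{\otimes(d-j)}.
\]
The sets $E_j=I^{j-1}\times J\times I^{d-j}$ are disjoint, $B\nu_j\le C\sigma$,
and $P_z(E_j)\ge3/4$ on the support of $\nu_j$. Summing the estimates of
Lemma~\ref{lem:tent}, we find $[\mu^{(d)}]\le4C$.

Given $p>0$, let $\varphi$ be the outer function with
$|\varphi(z)|^p=d^{-P_z(J)}$, and put $f=\prod_{j\le d}\varphi(z_j)$. Then
\[
 \norm f_p^p=2^{-d}(1+1/d)^d\le e\,2^{-d},\qquad
 \int|f|^p\,d\mu^{(d)}\ge\tfrac12d^{1/8}2^{-d}.
\]
The Fej\'er means of $f$ converge to it in $L^p$ and locally uniformly, so the
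embedding constant of $\mu^{(d)}$ is at least $d^{1/8}/(2e)$. Therefore
$\mu=\sum_kk^{-2}\mu^{(2^k)}$ has $[\mu]<\infty$, but is not a Carleson measure
for any $H^p(\T^\infty)$, $0<p<\infty$.
\end{example}

\section{Bounded and closable Helson forms}\label{sec:helson}

We identify $a\in\ell^2$ with $f=\sum a_nz(n)\in H^2(\T^\infty)$. Then
$h_\mu[a,a]=\int|f|^2\,d\mu$ for $a\in c_{00}$.

\subsection{Boundedness}
\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The second inequality in \eqref{eq:widom-tent} is \eqref{eq:holomorphic} with
$p=2$. The case $p=1$ and the Hahn--Banach theorem provide the bounded symbol.

Let $F$ be a trigonometric polynomial. For real $t$ we have
$PF(t)=\sum b_nt(n)$, where $b_n$ is the sum of the $2^{\omega(n)}$ Fourier
coefficients $\widehat F(\kappa)$ with $\prod p_j^{|\kappa_j|}=n$. Hence
\[
 \begin{aligned}
 \int|PF|^2\,d\mu_{1/2}
 &=\E\int\Bigl|\sum_n\xi(n)b_nt(n)\Bigr|^2d\mu(t)\\
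 &\le\norm{h_\mu}\sum_n2^{-\omega(n)}|b_n|^2\le\norm{h_\mu}\norm F_2^2.
 \end{aligned}
\]
This extends to Borel $F\ge0$. Taking $F=\mathbf1_A$ completes the proof of
\eqref{eq:widom-tent}.

Next, let $h_\mu$ be given by a bounded positive operator $H$. Fix $m$, and
let $f=\sum_{l^2\mid m}z(m/l^2)$. This polynomial has
$N\ge2^{-\omega(m)}\tau(m)$ terms. It is a product of factors
$z_j^k+z_j^{k-2}+\cdots$, so $|f(t)|\ge N|t(m)|$ on $(-1,1)^\infty$. Thus
$N^2\alpha(m^2)\le N\norm H$, and
\[
 \sum_n\alpha(mn)^2=\norm{He_m}^2\le\norm H\,\alpha(m^2)
 \le\norm H^2\,\frac{2^{\omega(m)}}{\tau(m)},
\]
where $e_m$ is the $m$th basis vector. Since $\omega(mn)\ge\omega(m)$, the
first inequality in \eqref{eq:widom-moment} follows.

For the remaining inequality, assume that $W(\alpha)=1$. Let $v_p(N)$ be the
exponent of $p$ in $N$, and put $\tau_l(N)=\prod_{p\mid l}(v_p(N)+1)$. We claim
that
\begin{equation}\label{eq:weighted}
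 \sum_{N:\,l\mid N}\alpha(N)^2\tau_l(N)^{1/2}\le2^{\omega(l)}\tau(l)^{-1/2}.
\end{equation}
For $p\mid l$ and $k\ge j=v_p(l)$, write $\sqrt{k+1}=\sum_{i=j}^kc_i$, where
$c_j=\sqrt{j+1}$ and $c_i=\sqrt{i+1}-\sqrt i$ for $i>j$. Then
\[
 \sum_{i\ge j}\frac{c_i}{i+1}
 \le\frac1{\sqrt{j+1}}+\int_{j+1}^\infty\frac{dx}{2x^{3/2}}
 =\frac2{\sqrt{j+1}}.
\]
Expanding each factor of $\tau_l(N)^{1/2}$ in this way, and using
$\sum_{N:\,M\mid N}\alpha(N)^2\le1/\tau(M)$, gives \eqref{eq:weighted}.

For each pair $(m,n)$ write $l=\gcd(m,n)=l_1l_2$, where $l_1$ contains the
primes with $v_p(m)\le v_p(n)$ and $l_2$ the others. Let $\Sigma(l_1,l_2)$ be
the sum of $8^{-\omega(mn)}|\alpha(mn)a_nb_m|$ over the pairs with given
$l_1,l_2$. At most $2^{\omega(N)}$ of these pairs have product $N$. By the
Cauchy--Schwarz inequality and \eqref{eq:weighted},
\[
 \Sigma(l_1,l_2)^2\le2^{\omega(l)}\tau(l)^{-1/2}
 \sum32^{-\omega(mn)}\tau_l(mn)^{-1/2}|a_nb_m|^2,
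\]
the sum being over the same pairs. Now
$2^{\omega(l)}32^{-\omega(mn)}\le4^{-\omega(m)-\omega(n)}$ and
$\tau_l(mn)\ge\tau_{l_1}(n)\tau_{l_2}(m)$. Hence
$\Sigma(l_1,l_2)^2\le X(l_1,l_2)Y(l_1,l_2)$, where
\[
 X=\sum_{\substack{n:\ l\mid n\\ \gcd(l_2,n/l_2)=1}}
 \frac{4^{-\omega(n)}|a_n|^2}{\sqrt{\tau(l_1)\tau_{l_1}(n)}},\qquad
 Y=\sum_{\substack{m:\ l\mid m\\ \gcd(l_1,m/l_1)=1}}
 \frac{4^{-\omega(m)}|b_m|^2}{\sqrt{\tau(l_2)\tau_{l_2}(m)}}.
\]
When $X$ is summed over coprime $l_1,l_2$, a prime with $v_p(n)=k\ge1$
contributes the factor
\[
 \frac14\Bigl(2+\sum_{j=1}^k\frac1{\sqrt{(j+1)(k+1)}}\Bigr)\le1
\]
to the coefficient of $|a_n|^2$. So $\sum X\le\norm a^2$, and likewise
$\sum Y\le\norm b^2$. Therefore $\sum\Sigma(l_1,l_2)\le\norm a\norm b$.
\end{proof}

\subsection{Closability and the balayage of the measure}
Let $N_0:c_{00}\to L^2(\mu)$ send $a$ to $\sum a_nt(n)$. The form $h_\mu$ is
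closable exactly when $N_0$ is, that is, when
\begin{equation}\label{eq:adjoint}
 \Dom(N_0^*)=\Bigl\{g\in L^2(\mu):
 \sum_n\Bigl|\int t(n)g(t)\,d\mu(t)\Bigr|^2<\infty\Bigr\}
\end{equation}
is dense in $L^2(\mu)$. This reduction is the one used in \cite{Y16,MLZ26}. We
also need Yafaev's theorem \cite[Theorem~1.1]{Y19}, in the form given in
\cite[Lemma~2.3]{MLZ26}: if the Hankel form of a positive measure $M$ on $\R$
is closable and $\sum_km_{2k}^{-1/(2k)}=\infty$, then $M$ is carried by
$(-1,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:closable}]
(\ref{item:necessary}): The restriction of $h_\mu$ to sequences supported on
the powers of $p_j$ is closable, and is the Hankel form of the $j$th marginal
of $\mu$. By Yafaev's theorem, $\mu$ is carried by $(-1,1)^\infty$.

Put $\rho=1/\sqrt2$ and $Q_t=\bigotimes_j(\rho P_{t_j}+(1-\rho)\sigma)$, so that
$B\mu_\rho=\int Q_t\,d\mu(t)$. Let $g\in\Dom(N_0^*)$. The complex measure
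$\int g(t)Q_t\,d\mu(t)$ has, at $\kappa$, the Fourier coefficient
\[
 2^{-\omega(n)/2}\int t(n)g(t)\,d\mu(t),\qquad n=\prod p_j^{|\kappa_j|}.
\]
Each $n$ corresponds to $2^{\omega(n)}$ indices $\kappa$. By
\eqref{eq:adjoint} these coefficients are square summable, so the measure is
absolutely continuous. If $\sigma(A)=0$, the bounded function
$t\mapsto Q_t(A)$ is therefore orthogonal to the dense subspace
$\Dom(N_0^*)$. It vanishes almost everywhere, and $B\mu_\rho(A)=0$.

(\ref{item:sufficient}): Let $Z$ be an everywhere finite density of $B\mu$. For
each $t$ there is a least integer $k(t)\ge1$ with $P_t\{Z\le k(t)\}\ge3/4$. Let
$\mu^{(k)}$ be the restriction of $\mu$ to $\{t:k(t)=k\}$.
Lemma~\ref{lem:tent}, with $E=\{Z\le k\}$, gives $[\mu^{(k)}]\le4k$. By
Theorem~\ref{thm:bounded}, every term of
\[
 h_{\mu_r}=\sum_{k\ge1}h_{(\mu^{(k)})_r}
\]
is bounded and has a bounded symbol. A sum of bounded positive forms is closed
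on the set where it is finite, so $h_{\mu_r}$ is closable.

The two sharpness assertions are Examples~\ref{ex:necessary}
and~\ref{ex:sufficient} below.
\end{proof}

\begin{remark}
Part (\ref{item:necessary}) recovers the restriction to $s>1/2$ in
\cite[Theorem~1.1]{MLZ26}. Yafaev's theorem for the prime $2$ first gives
$s>0$. Put $X_N=\sum_{j\le N}p_j^{-1/2}\operatorname{Re}\zeta_j$ and
$V_N=\sum_{j\le N}p_j^{-1}$. Under every product probability measure, $X_N$
has variance at most $V_N$. Its mean is $0$ under $\sigma$, and at least
$V_N/\sqrt2$ under $Q_t$ when $t=(p_j^{-s})$, $0<s\le1/2$. Along a subsequence
with $\sum1/V_N<\infty$, the set $\{\liminf X_N/V_N>0\}$ is thus $\sigma$-null
and has full measure for all these $Q_t$. Hence $\mu\{0<s\le1/2\}=0$.
\end{remark}

\subsection{Sharpness of the closability criterion}
In the following examples the coordinates are divided into finite blocks
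indexed by $k\ge1$, and the $k$th block into $N_k$ groups of equal size. We
write $K(x,y)=\prod_j(1-x_jy_j)^{-1}$ for the reproducing kernel. The first two
constructions are modelled on the $L^2$ and $L^1$ thresholds for Gaussian
multiplicative chaos; compare \cite{K85,ST94}.

\begin{example}\label{ex:necessary}
For $1/\sqrt2<\rho\le1$ there is a bounded form $h_\mu$ with
$B\mu_\rho\perp\sigma$. In particular, $[\mu_\rho]=\infty$.

Choose $a\in(0,1)$ with $(1+2\rho^2a^2)(1-a^2)>1$, and put
\[
 K_k=(1-a^2)^{-k},\qquad D_k=(1+2\rho^2a^2)^k-1,\qquad
 \varepsilon_k=(k^2K_kN_k)^{-1/2},
\]
with $N_k$ large. Let each group of the $k$th block have $k$ coordinates and
carry the measure
$(1-\varepsilon_k)\delta_0+\varepsilon_k\delta_{(a,\ldots,a)}$. Let $\mu$ be
the product over all groups. The form of one group has rank two, with matrix
\[
 \begin{pmatrix}1&\varepsilon_k\sqrt{K_k-1}\\
 \varepsilon_k\sqrt{K_k-1}&\varepsilon_k(K_k-1)\end{pmatrix}
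\]
in a suitable orthonormal system. Its norm is at most $1+2\varepsilon_k^2K_k$
once $\varepsilon_kK_k\le1/2$. Taking tensor products,
$\norm{h_\mu}\le\exp(\sum2k^{-2})$.

On each group consider $\prod_j(1+2\rho a\operatorname{Re}\zeta_j)-1$. Under
$\sigma$ this function has mean $0$ and variance $D_k$. Under $B\mu_\rho$ it
has mean $\varepsilon_kD_k$, and variance at most $2D_k$ if $N_k$ is large
enough. Let $A_k$ be the set on which the sum of these functions over the
$k$th block exceeds $N_k\varepsilon_kD_k/2$. By Chebyshev's inequality, both
$\sigma(A_k)$ and $1-B\mu_\rho(A_k)$ are at most $8k^2K_k/D_k$, which is
summable. Hence $\limsup A_k$ is $\sigma$-null and carries $B\mu_\rho$.
\end{example}

\begin{example}\label{ex:sufficient}
For $0<\rho<r<1$ there is a measure $\mu$ on $[0,1)^\infty$ such that
$B\mu_\rho\ll\sigma$ and $h_{\mu_r}$ is not closable.

Fix $b$ and $1<s\le2$ with $s\rho^2<b<r^2$. Let the $k$th block have
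$N_k=\lceil e^{bk}\rceil$ groups of $d_k$ coordinates, with $d_k$ large, and
put $a_k=\sqrt{k/d_k}$. On this block take the uniform distribution on the
$N_k$ points which equal $a_k$ on one group and $0$ on the others. Let $\mu$ be
the product over the blocks.

The density of $B\mu_\rho$ on the $k$th block is the average $Z_k$ of $N_k$
independent copies of $L=\prod_j(\rho\pi_{a_k}(\zeta_j)+1-\rho)$. As
$d_k\to\infty$, we have $\int L^s\,d\sigma\to e^{s(s-1)\rho^2k}$. The
inequality $\E|\sum Y_i|^s\le2\sum\E|Y_i|^s$ for independent centred variables
\cite{vBE65} gives, for large $d_k$,
\[
 \norm{Z_k-1}_s^s\le Ce^{-(s-1)(b-s\rho^2)k}.
\]
So $\prod Z_k$ converges in $L^1(\sigma)$, and $B\mu_\rho\ll\sigma$.

Let $\varphi_i=\prod_j(1+ra_kz_j)$, the product being over the $i$th group,
and put
\[
 f_k=(e^{r^2k}-1)^{-1}\sum_{i=1}^{N_k}(\varphi_i-1).
\]
Then $\norm{f_k}_2^2\le N_k/(e^{r^2k}-1)\to0$. At the $r$-thinning of the $i$th
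point, $\varphi_{i'}=1$ for $i'\ne i$, while the first two moments of
$\varphi_i$ tend to $e^{r^2k}$ and $e^{2r^2k}$ as $d_k\to\infty$. We may thus
arrange that $f_k\to1$ in $L^2(\mu_r)$, which excludes closability.
\end{example}

\begin{example}\label{ex:hereditary}
There are probability measures $\mu'\le C\mu$ on $[0,3/4]^\infty$ such that
$h_\mu$ is closable and $h_{\mu'}$ is not.

For a finitely supported real measure $\lambda$ in finitely many variables,
put
\[
 \En(\lambda)=\sum_n\Bigl(\int t(n)\,d\lambda\Bigr)^2
 =\iint K\,d\lambda\,d\lambda.
\]
This quantity is multiplicative under tensor products. In $\ell$ variables let
$x=(1/2,\ldots,1/2)$, $y=(3/4,\ldots,3/4)$ and
$\eta=K(x,y)/K(y,y)=(7/10)^\ell$. Then
\[
 \En(\delta_x-\eta\delta_y)=\bigl(1-(21/25)^\ell\bigr)K(x,x).
\]
Take the $M$th tensor power of $(\delta_x-\eta\delta_y)/(1-\eta)$, where
$M=\lceil(5/4)^\ell\rceil$. As $\ell\to\infty$, we have $M\eta\to0$ and
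$M(21/25)^\ell\to\infty$. For each $k$ we thus obtain a signed measure
$\lambda_k$ of total mass $1$ and total variation $c_k\le1+2^{-k}$, and a point
$t_k=(1/2,\ldots,1/2)$, such that
\[
 |\lambda_k|\ge\delta_{t_k},\qquad K_k:=K(t_k,t_k)\ge2,\qquad
 \En(\lambda_k)\le2^{-k}K_k.
\]

Let $N_k=\lceil K_k\rceil$. Place a copy of $\lambda_k$ on each group of the
$k$th block, with the other coordinates of the block equal to zero, and let
$\nu_k$ be the average of these copies. Their supports are disjoint, so
$\nu_k$ has total variation $c_k$. Also
\[
 \En(\nu_k)=1+\frac{\En(\lambda_k)-1}{N_k}\le1+2^{-k}.
\]
Put $\mu=\bigotimes_k(|\nu_k|/c_k)$. The partial products of
$\prod_kc_k\,d\nu_k/d|\nu_k|$ form a bounded martingale. Its limit $g$ has
constant modulus $C=\prod c_k$, and the squares of the moments of $g\,d\mu$ sum
to $\prod\En(\nu_k)<\infty$. By \eqref{eq:adjoint}, every polynomial multiple
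of $g$ belongs to $\Dom(N_0^*)$. These multiples are dense in $L^2(\mu)$, so
$h_\mu$ is closable.

Let $t_{k,i}$ be the copy of $t_k$ on the $i$th group, and put
$\mu'=\bigotimes_k\bigl(N_k^{-1}\sum_i\delta_{t_{k,i}}\bigr)\le C\mu$. The
functions
\[
 f_k=\frac1{K_k-1}\sum_{i=1}^{N_k}\bigl(K(\cdot,t_{k,i})-1\bigr)
\]
equal $1$ on the support of $\mu'$. They are orthogonal in $H^2(\T^\infty)$,
with $\norm{f_k}_2^2=N_k/(K_k-1)\le3$, so their averages tend to zero in $H^2$.
Each average is a uniform limit of polynomials on a closed polydisc. Hence
$h_{\mu'}$ is not closable.
\end{example}

\end{document}
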